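# Scheme Independence to All Orders about the Local Potential Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local potential approximation to Polchinski's equation has cutoff independent critical exponents, but this property is lost at the next order of the derivative expansion. We expand instead in the power $\xi$ of the propagator $1/(p^2)^\xi$, at fixed $d/\xi$. We show that each order adds finitely many terms to a closed flow equation for the potential, with no expansion in the field, and that the exponents are cutoff independent at every order. The corrections of order $\xi$ and $\xi^2$ vanish. We find those of order $\xi^3$, $\xi^4$ and $\xi^5$ in closed form. The first is a single term proportional to $\zeta(3)(v''')^2$, and the two-derivative truncation reproduces it only when its scheme parameters satisfy $AB=d\,\zeta(3)/6$.

&nbsp;

Ball, Haagensen, Latorre and Moreno [1] asked how the critical exponents obtained from the exact renormalization group [2] depend on the cutoff function. They found no dependence in the local potential approximation (LPA), but $2n$ scheme parameters at $n$-th order in the derivative expansion. At next-to-leading order these are called $A$ and $B$, and minimal sensitivity failed to fix $B$.

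In the untruncated theory a change of cutoff is a change of variables [3]. For truncations, the ambiguity has been constrained by reparametrization invariance [4] and by comparison with the $\epsilon$-expansion [5]. Optimized regulators for the one particle irreducible action give accurate exponents [6]. All the same, the computed exponents depend on the regulator, and how to choose it is still being studied [7].

A different starting point is the long-range model with propagator $1/(p^2)^\xi$, for which $\eta=2-2\xi$ [8]. Its exponents are expected to join the short-range ones at $\xi=1-\eta_*/2$ [9]. When $\xi\to0$ at fixed $D=d/\xi$, Feynman integrals reduce to Panzer's Hepp bounds [10]. Borinsky, and Balduf and Panzer, summed these with a differential equation [11]. Benedetti then showed from the flow equation that the LPA becomes exact in this "tropical" limit [12]. The form of the LPA that arises is equivalent to that of [1] by a Legendre transformation [13]. These results concern the limit itself, and to our knowledge the corrections to it have not been obtained.

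In this letter we construct the expansion about this limit to all orders. We prove that no scheme parameter enters the exponents at any order, and we compute the flow through order $\xi^5$. We then find the leading error of the two-derivative equations of [1], and verify the magnetic scaling relation at every order. Throughout, non-integer $d$ is defined by analytic continuation of Feynman integrals, and series in $\xi$ are formal power series.

## 1. The Exact Flow of the Potential

Write $h=d/2$, $\delta=(D-2)/2$, $t=\ln(\Lambda_0/\Lambda)$ and $\tau=\xi t$. We consider cutoff functions

$$K(p^2)=\int d\mu(\sigma)\,e^{-\sigma p^2},$$

where $\mu$ is a signed measure of total mass one with compact support in $(0,\infty)$. In three dimensions the cutoff constants $K_n$, $I_n$ of [1] are proportional to distinct moments $m(r)=\int\sigma^r d\mu$. This class therefore realizes every value of the scheme parameters.

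The modes that have been integrated out have covariance

$$C_\Lambda(p)=\frac1{\Gamma(\xi)}\int d\mu(\sigma)\int_0^{\sigma/\Lambda^2}d\alpha\,\alpha^{\xi-1}e^{-\alpha p^2},\tag{1.1}$$

which is $(1-K(p^2/\Lambda^2))/p^2$ at $\xi=1$. Polchinski's equation is solved by the sum of all connected graphs with propagator $C_\Lambda$ and vertices taken from a bare potential.

Let $V(\varphi)$ be the value of this solution per unit volume on constant fields. Set

$$v(x)=N\Lambda^{-d}\,V\big(\Lambda^{h-\xi}x/\sqrt N\big),\qquad N=(4\pi)^h\Gamma(1+h),$$

and let $u$ be the bare potential in the same units. No derivative interaction has been dropped.

It is useful to give each edge its own index $a_e$. For a graph $G$ with $E$ edges and $L$ loops, define

$$W_G=\Gamma(1+h)^L\prod_e\left[\int d\mu(\sigma_e)\int_0^{\sigma_e}\frac{d\alpha_e\,\alpha_e^{a_e-1}}{\Gamma(1+a_e)}\right]\Psi_G^{-h},\qquad \omega_G=\sum_ea_e-hL.\tag{1.2}$$

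Here $\Psi_G=\sum_F\prod_{e\notin F}\alpha_e$, summed over maximal forests $F$. Isolated vertices are ignored, and $W_\emptyset=1$. The integral converges for $a_e>h>0$ and is defined elsewhere by continuation.

For any family $X=(X_G)$ of functions of $(a,h)$, put

$$\Phi_X[v]=\sum_{G\ \rm connected}\frac{(-1)^{n_G-1}\xi^E}{|{\rm Aut}\,G|}\,X_G\big|_{a_e=\xi}\;v_G,\qquad v_G=\prod_{\rm vertices}v^{({\rm valence})},\tag{1.3}$$

where $n_G$ is the number of vertices. The Feynman rules then read $v=\Phi_W[u]$.

We shall use the associative product

$$(X\star Y)_G=\sum_{\gamma\subseteq G}X_\gamma\,Y_{G/\gamma},\tag{1.4}$$

summed over all subsets of edges. It is familiar from combinatorics and from the algebraic theory of renormalization [14]. Multiplication by $\omega$ is a derivation of this product, since $\omega_G=\omega_\gamma+\omega_{G/\gamma}$.

Call $X$ multiplicative if $X_\emptyset=1$ and $X_G=X_{G_1}X_{G_2}$ whenever $G$ splits into two nonempty pieces sharing at most one vertex. A nonempty graph with no such splitting is a *block*. The family $W$ is multiplicative.

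Substituting graphs into the vertices of a graph, and distributing the derivatives by the Leibniz rule, gives the standard composition laws

$$\begin{aligned}\Phi_{X\star Y}[v]&=\Phi_Y\big[\Phi_X[v]\big]&&\text{for $X$ multiplicative},\\ \Phi_{X\star Y}[v]&=(d\Phi_Y)_v\big(\Phi_X[v]\big)&&\text{for $X$ supported on blocks},\end{aligned}\tag{1.5}$$

where $d\Phi$ is the linearization of $\Phi$.

The bare potential evolves by rescaling only, $\partial_\tau u=Du-\delta xu'$. Hence $\partial_\tau u_G=(D-\delta x\partial_x+2\omega_G/\xi)\,u_G$. Define a family $\beta$ recursively by

$$\omega W=W\star\beta.\tag{1.6}$$

Then (1.5) eliminates $u$ and leaves a closed equation,

$$\partial_\tau v=Dv-\delta xv'+\frac2\xi\,\Phi_\beta[v].\tag{1.7}$$

Only blocks contribute to it. To see this, let $G$ split into $G_1$ and $G_2$, and suppose that $\beta$ vanishes on smaller non-blocks. A term of $(W\star\beta)_G$ with $\gamma\ne\emptyset$ survives only if $\gamma\supseteq G_1$ or $\gamma\supseteq G_2$. These terms sum to $(\omega_{G_1}+\omega_{G_2})W_{G_1}W_{G_2}$, so $\beta_G=0$. The same induction gives the converse: if $\beta$ is supported on blocks, then $W$ is multiplicative.

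## 2. Expansion in $\xi$ and Scheme Independence

Near $a_e=h=0$ the amplitude $W_G$ has degree $-E$, so every graph contributes to $v$ at leading order in $\xi$. We now show that all these poles cancel in $\beta$.

Put $\alpha_e=\sigma_ey_e$, and divide the unit cube into the Hepp sectors $y_{e_1}<\dots<y_{e_E}$. In each sector set $y_{e_k}=t_k\cdots t_E$ and $\gamma_k=\{e_1,\dots,e_k\}$. Then $\Psi_G$ is $\prod_kt_k^{L(\gamma_k)}$ times a polynomial with positive coefficients and nonzero constant term. The sector integral is therefore

$$\int_{[0,1]^E}\prod_kdt_k\,t_k^{\omega_{\gamma_k}-1}\times(\text{a smooth function of the } t_k).$$

Near the origin its only singularities are simple poles at $\omega_{\gamma_k}=0$. The residue is found by setting $t_k=0$, where $\Psi_G$ reduces to $\Psi_{\gamma_k}\Psi_{G/\gamma_k}$. Summing over sectors gives the factorization [15, 10]

$$\mathop{\rm Res}_{\omega_\gamma=0}W_G=P_\gamma\,W_{G/\gamma},\qquad P_\gamma\equiv\mathop{\rm Res}_{\omega_\gamma=0}W_\gamma.\tag{2.1}$$

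Different subsets $\gamma$ give different hyperplanes, because the $a_e$ are independent.

If $\gamma$ is not a block, multiplicativity gives $P_\gamma=0$. If it is a block, then

$$P_\gamma=\frac{\Gamma(1+h)^L}{\prod_e\Gamma(1+a_e)}\int_0^\infty\prod_{e\neq1}d\alpha_e\,\alpha_e^{a_e-1}\;\Psi_\gamma^{-h}\Big|_{\alpha_1=1}.\tag{2.2}$$

This integral converges on a nonempty open part of the hyperplane $\omega_\gamma=0$. For instance, take $h>0$ and let $a_e/h$ be the fraction of spanning trees that omit $e$. There the $\sigma_e$ can be scaled away. By continuation, *the periods $P_\gamma$ do not depend on the cutoff*.

Now let $X$ be any family with at most simple poles on the hyperplanes $\omega_\gamma=0$, with residues $P_\gamma X_{G/\gamma}$. We claim that *the family $Y$ defined by $X=W\star Y$ is holomorphic at the origin*.

Assume this for graphs smaller than $G$. Then $Y_G=X_G-\sum_{\gamma'\neq\emptyset}W_{\gamma'}Y_{G/\gamma'}$ has at most simple poles on the same hyperplanes. Its residues are

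$$P_\gamma\Big(X_{G/\gamma}-\sum_{\gamma'\supseteq\gamma}W_{\gamma'/\gamma}\,Y_{G/\gamma'}\Big)=P_\gamma\,(X-W\star Y)_{G/\gamma}=0,\tag{2.3}$$

which proves the claim.

We apply it twice. First take $X=\omega W$, which qualifies because $\omega_G=\omega_{G/\gamma}$ when $\omega_\gamma=0$. It follows that $\beta$ is holomorphic.

At $h=0$, $W_G$ is a product over edges. The argument at the end of section 1 then shows that $\beta_G$ vanishes there if $E\ge2$, so $\beta_G$ is divisible by $h$. *A block with $E\geq2$ edges thus first enters (1.7) at order $\xi^E$.* Each order of the flow is a finite polynomial in derivatives of $v$, with coefficients polynomial in $D$. It makes sense for arbitrary smooth $v$, however strong the coupling.

Second, let $\tilde W$ be any other multiplicative family obeying (2.1) with the same periods, for example the amplitudes of another cutoff. Let $\tilde\beta$ be defined from it by (1.6). The claim gives $W=\tilde W\star R$, with $R$ holomorphic and multiplicative. Acting with $\omega$ gives

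$$R\star\beta=\omega R+\tilde\beta\star R.\tag{2.4}$$

By (1.5), this says that

$$v=\Phi_R[\tilde v]=\tilde v+O(\xi)\tag{2.5}$$

maps the flow generated by $\tilde\beta$ into that generated by $\beta$. Since $R$ is holomorphic, (2.4) holds for every $D$, and each order of (2.5) contains finitely many terms. A change of cutoff therefore remains a change of variables after truncation at any order in $\xi$, up to terms of the order neglected.

## 3. Leading Order and the Critical Exponents

The blocks with one edge are the bridge and the self-loop. Their coefficients are

$$\beta_{\rm bridge}=\frac{m(\xi)}{\Gamma(1+\xi)},\qquad\beta_{\rm loop}=\frac{\Gamma(1+h)\,m(\xi-h)}{\Gamma(1+\xi)}.$$

Both tend to one, so the leading order is

$$\partial_\tau v=F_0[v]\equiv v''-v'^2+Dv-\delta xv'.\tag{3.1}$$

This is the leading order equation of [1] in dimension $D$, in agreement with [11, 12].

For $2<D<4$ it has nontrivial fixed points [16]. Let $v_*$ be an even one with $v_*'\sim x$ at infinity. The linearized flow is

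$$\mathcal Lg=g''-qg'+Dg,\qquad q=2v_*'+\delta x.\tag{3.2}$$

The fixed point equation gives $v_*''=o(x^2)$, so the associated Schrödinger potential $q^2/4-q'/2$ tends to infinity. Hence $\mathcal L$ is self-adjoint with weight $w=\exp(-2v_*-\delta x^2/2)$. It has simple discrete eigenvalues $\lambda_n^{(0)}$, with normalized eigenfunctions $g_n$.

We assume that $v_*$ is nondegenerate, meaning that no even eigenfunction has eigenvalue zero. For the Wilson fixed point at $D=3$, the even eigenvalues nearest to zero were found in [1] to be $1/0.649$ and $-0.66$.

The corrections contain high derivatives, so we must check that perturbation theory is well defined. Let $\mathcal S$ be the algebra of smooth functions all of whose derivatives grow at most polynomially. The fixed point equation shows that $v_*\in\mathcal S$.

Suppose that $(\mathcal L-\lambda)g=j$, with $j\in\mathcal S$ and $g$ in the domain of $\mathcal L$. Choose $k$, $x_0$ and $M$ so large that the following hold:

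- $(\mathcal L-\lambda)Mx^k\le-|j|$ for $x\ge x_0$;
- $Mx_0^k\ge|g(x_0)|$;
- $\mathcal L-\lambda$ is negative definite on functions supported in $x\ge x_0$.

Testing $(\mathcal L-\lambda)(\pm g-Mx^k)\ge0$ against the positive part of $\pm g-Mx^k$ shows that $|g|\le Mx^k$ for $x\geq x_0$. The identity $wg'=-\int_x^\infty w\,(j+(\lambda-D)g)$ then bounds $g'$, and the equation bounds the higher derivatives. The same argument applies for $x<0$, so $g\in\mathcal S$.

Rayleigh–Schrödinger theory therefore works within $\mathcal S$ to all orders. It gives a unique even fixed point $v_*+O(\xi)$ of (1.7), and unique eigenvalues $\lambda_n(\xi)=\lambda_n^{(0)}+O(\xi)$.

The map (2.5) preserves $\mathcal S$ order by order. It carries fixed points to fixed points, and eigenvectors to eigenvectors with the same eigenvalue. By uniqueness, *every coefficient of $\lambda_n(\xi)$ is scheme independent*. With the even eigenvalues labelled as in [1], the usual exponents are $1/\nu=\xi\lambda_1$ and $\omega=-\xi\lambda_2$.

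## 4. Beyond Leading Order

Since only the periods matter, we may replace $\beta$ by the simplest family that reproduces them. Let $\tilde\beta$ be holomorphic, supported on blocks, and equal to one on single edges. The solution of $\omega\tilde W=\tilde W\star\tilde\beta$ is

$$\tilde W_G=\sum_{\emptyset=\gamma_0\subsetneq\gamma_1\subsetneq\dots\subsetneq\gamma_k=G}\ \prod_{j=1}^k\frac{\tilde\beta_{\gamma_j/\gamma_{j-1}}}{\omega_{\gamma_j}}.\tag{4.1}$$

Its pole at $\omega_\gamma=0$ comes from the chains through $\gamma$. It therefore obeys (2.1) with some periods $\tilde P_\gamma$.

We can arrange $\tilde P=P$ by induction. Suppose this holds for all graphs smaller than a block $G$, and provisionally set $\tilde\beta_G=0$. By the computation (2.3), $R_G$ has no pole except at $\omega_G=0$. Its residue there is $P_G-\tilde P_G$, which is therefore holomorphic on that hyperplane. This residue vanishes at $h=0$, where $W$ and $\tilde W$ are both products over edges.

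We now take $\tilde\beta_G$ to be any symmetric holomorphic extension of the residue that is divisible by $h$. Then $\tilde P_G=P_G$. By section 2, the resulting flow has the exact exponents, and only blocks with at most five edges contribute to it through order $\xi^5$.

Write $\Theta_{ij\dots}$ for two vertices joined by paths of lengths $i,j,\dots$. The blocks we need are the cycles, the seven $\Theta$ graphs of Table I, and the triangle $Z$ with two doubled sides.

Their periods follow from two Euler beta integrals, starting from $P=1$ for a single edge. Put $c_e=h-a_e$. Replacing an edge of index $a_1+a_2$ by two edges in series multiplies $P$ by $1/a_1+1/a_2$. Replacing an edge with $c=c_1+c_2$ by two edges in parallel multiplies $P$ by $(1/c_1+1/c_2)\rho$, where

$$\rho=\Gamma(1+h)\prod_{i=1}^3\frac{\Gamma(1+c_i)}{\Gamma(1+h-c_i)},\qquad c_3=h-c_1-c_2.\tag{4.2}$$

The terms of degree one and two cancel in $\ln\rho$. From now on we drop terms of relative degree six, which enter the flow at order $\xi^6$. Writing $\zeta_k=\zeta(k)$ and $\kappa=h\zeta_5$, we have $\rho=1+c_1c_2c_3\,s/h$, with

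$$s(c_1,c_2,c_3)=-2h\zeta_3+3h^2\zeta_4+\kappa\,(2e_2-4h^2).\tag{4.3}$$

Here $e_k$ denotes the elementary symmetric polynomials in the $c_i$. We use (4.3) for arbitrary arguments, and abbreviate $s_{ijk}=s(c_i,c_j,c_k)$. Note that shifting $c_3$ by $y$ shifts $s$ by $2\kappa y(c_1+c_2)$.

The chains in (4.1) with single-edge steps give the leading homogeneous part of $P_G$, which is the Hepp bound. Let $\Delta_G$ be the rest of $P_G$. For cycles $P=h/\prod a_e$, so $\Delta=0$ and $\tilde\beta=0$.

For $E\le5$, a nonvanishing chain can thus contain only one longer step $\gamma'/\gamma$. So $\tilde\beta_G$ equals $\Delta_G$ minus a weighted sum of the $\tilde\beta_{\gamma'/\gamma}$ over proper minors. The weights are read off from (4.1) at $\omega_G=0$:

- each edge of $\gamma$ gives $1/a_e$, and each edge outside $\gamma'$ gives $1/c_e$;
- if $\gamma$ is a two-cycle, it gives instead $(1/a_1+1/a_2)/(a_1+a_2-h)$;
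- if $G/\gamma'$ is a two-cycle, it gives instead $(1/c_1+1/c_2)/(h-a_1-a_2)$.

We take the graphs in turn.

**$\Theta_{111}$.** Here $P=h\rho/(c_1c_2c_3)$, so $\tilde\beta=s_{123}$.

**$\Theta_{112}$**, with path $\{3,4\}$. Here $\Delta=(1/a_3+1/a_4)\,s(c_1,c_2,h-a_3-a_4)$. Subtracting $s_{124}/a_3+s_{123}/a_4$ leaves $\tilde\beta=-4\kappa(c_1+c_2)$.

**$\Theta_{1111}$ and $\Theta_{11111}$.** For $n$ parallel edges we have $\sum c_i=h$ and

$$P=\frac{h\,\Gamma(1+h)^{n-2}}{\prod c_i}\prod_i\frac{\Gamma(1+c_i)}{\Gamma(1+h-c_i)},\qquad\Delta=\frac{\bar s\,e_3-2\kappa(he_4+e_5)}{\prod c_i},$$

where $\bar s$ is (4.3) with $e_2$ formed from all $n$ variables. For $n=4$ the $\Theta_{111}$ minors give $\bar s\sum1/c_i-6\kappa h$, so $\tilde\beta=4\kappa h$. For $n=5$ they give $\bar s\sum_{i<j}1/(c_ic_j)+\kappa(10-6h\sum1/c_i)$, while the $\Theta_{1111}$ minors give $4\kappa h\sum1/c_i$. Hence $\tilde\beta=-12\kappa$.

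**$\Theta_{113}$**, with path $\{3,4,5\}$. Subtracting the $\Theta_{111}$ minors from $\Delta$ leaves $-4\kappa(c_1+c_2)\sum_{i\ge3}1/a_i$. This equals the contribution of the $\Theta_{112}$ minors, so $\tilde\beta=0$.

**$\Theta_{122}$.** Let $i$ and $j$ run over the two long paths, with partners $i'$ and $j'$. Subtracting the $\Theta_{111}$ minors leaves

$$2\kappa\sum_{i,j}\Big[1-\frac{c_1+c_{i'}}{a_i}-\frac{c_1+c_{j'}}{a_j}\Big].$$

The pole terms are the $\Theta_{112}$ minors, so $\tilde\beta=8\kappa$.

**$\Theta_{1112}$**, with path $\{4,5\}$. Put $c_6=h-a_4-a_5$ and $\{i,j,k\}=\{1,2,3\}$. Then

$$\Delta=\Big(\frac1{a_4}+\frac1{a_5}\Big)\Big[\frac{s_{123}}{c_6}+\sum_k\frac{s_{ij6}}{c_k}+4\kappa h\Big].$$

The first term matches the minors $s_{123}$, whose total weight is $(1/c_4+1/c_5)/c_6+1/(a_4c_5)+1/(a_5c_4)$. The last term matches the $\Theta_{1111}$ minors. The middle term exceeds the remaining $\Theta_{111}$ minors by $-4\kappa\sum_k(c_i+c_j)/c_k$, which matches the $\Theta_{112}$ minors. So $\tilde\beta=0$.

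**$Z$**, with sides $\{1,2\}$, $\{3,4\}$ and $5$. Put $a_{12}=h-c_1-c_2$ and $a_{34}=h-c_3-c_4$. Then $\Delta$ is

$$\Big(\frac1{a_{34}}+\frac1{a_5}\Big)\Big(\frac1{c_3}+\frac1{c_4}\Big)s(c_1,c_2,a_{12})$$

plus its image under $12\leftrightarrow34$. The $\Theta_{111}$ minors containing $\{1,2\}$ give

$$\frac{s_{125}}{a_{34}}\Big(\frac1{c_3}+\frac1{c_4}\Big)+\frac1{a_5}\Big(\frac{s_{123}}{c_4}+\frac{s_{124}}{c_3}\Big).$$

Since $a_{12}=c_5-a_{34}=c_3+c_4-a_5$, the difference is $4\kappa(c_1+c_2)(1/a_5-1/c_3-1/c_4)$. Add its image, and subtract the $\Theta_{112}$ minors and the $\Theta_{1111}$ minor $4\kappa h/a_5$. Using $c_1+\dots+c_4=h+a_5$, we find $\tilde\beta=4\kappa$.

| $G$ | order of Aut $G$ | $v_G$ | $\tilde\beta_G$ at $c_e=c$ |
|---|---|---|---|
| $\Theta_{111}$ | 12 | $v_3^2$ | $-2h\zeta_3+3h^2\zeta_4+\kappa(6c^2-4h^2)$ |
| $\Theta_{112}$ | 4 | $v_2v_3^2$ | $-8\kappa c$ |
| $\Theta_{1111}$ | 48 | $v_4^2$ | $4\kappa h$ |
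| $\Theta_{122}$ | 4 | $v_2^2v_3^2$ | $8\kappa$ |
| $\Theta_{11111}$ | 240 | $v_5^2$ | $-12\kappa$ |
| $Z$ | 8 | $v_3^2v_4$ | $4\kappa$ |
| $\Theta_{113}$, $\Theta_{1112}$ | | | $0$ |

*Table I: The coefficients needed through order $\xi^5$, with $v_k=\partial_x^kv$.*

Setting $c=\xi\delta$ and $h=\xi D/2$ gives our main result. For every cutoff in our class, the exact flow can be brought by a change of variables (2.5) to the form

$$\boxed{\ \partial_\tau v=F_0[v]+\Big(\frac{D\zeta_3}6\,\xi^3-\frac{D^2\zeta_4}8\,\xi^4\Big)v_3^2+\frac{D\zeta_5}2\,\xi^5\,Q_5[v]+O(\xi^6),\ }\tag{4.4}$$

where

$$Q_5=\Big(\frac{D^2}6-\delta^2\Big)v_3^2-\frac D{12}v_4^2+\frac1{10}v_5^2-4\delta\,v_2v_3^2+v_3^2v_4-4v_2^2v_3^2.$$

Through this order the exponents follow from first order perturbation theory. A small term $Q[v]$ in the flow moves the fixed point by $-\mathcal L^{-1}Q[v_*]$, and so moves $\lambda_n$ by

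$$\ell_n[Q]=\int dx\,w\,g_n\Big(dQ_{v_*}(g_n)+2\big(\mathcal L^{-1}Q[v_*]\big)'g_n'\Big).$$

Therefore

$$\lambda_n=\lambda_n^{(0)}+\Big(\frac{D\zeta_3}6\xi^3-\frac{D^2\zeta_4}8\xi^4\Big)\ell_n[v_3^2]+\frac{D\zeta_5}2\xi^5\,\ell_n[Q_5]+O(\xi^6).\tag{4.5}$$

The right side involves only solutions of the leading order problem.

We give two checks. The first is near $D=4-\epsilon$. In monic Hermite polynomials, and up to a constant, the potential is $v=gH_4+144g^2H_2-8g^2H_6+\dots$, with $\partial_\tau g=\epsilon g-144g^2+\dots$.

A term $b\,v_3^2$ shifts the coefficient of $H_2$ by $-288bg^2$. It adds $(16\cdot288-2\cdot24\cdot120\cdot8)\,bg^3=-2b\,144^2g^3$ to $\partial_\tau g$. A term $b'v_2v_3^2$ adds $\frac13b'\,144^2g^3$, and the other terms of (4.4) do not contribute at this order. So $\omega/\xi$ changes by

$$\big(2b-\tfrac13b'\big)\epsilon^2=\big(\tfrac43\zeta_3\xi^3-4\zeta_4\xi^4+\tfrac{28}3\zeta_5\xi^5\big)\epsilon^2.$$

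The known two-loop result [17] is

$$\omega/\xi=\epsilon+\tfrac23\xi\,\big[2\psi(\xi)-\psi(2\xi)-\psi(1)\big]\epsilon^2+O(\epsilon^3).\tag{4.6}$$

Its expansion has no $\xi$ or $\xi^2$ term, and it reproduces all three coefficients.

The second check is the tetrahedron, which was not used above. At $a_e=a=d/4$ its Hepp bound is $84/a^5$ [10]. Its minors $\Theta_{111}$, $\Theta_{112}$, $\Theta_{1111}$, $\Theta_{122}$ and $Z$ have total weights $36/a^3$, $24/a^2$, $3/a^2$, $6/a$ and $6/a$. Thus

$$a^5P=84-144\zeta_3a^3+432\zeta_4a^4-912\zeta_5a^5+O(a^6).\tag{4.7}$$

The three-loop constant $\alpha_{I_4}$ of [18] equals $a^3P/4$. At $d=1$ the partial sums of (4.7) give $336$, $325.2$, $332.5$ and $328.8$ for it. They close in on the published value $330.009$ from alternate sides.

## 5. The Two-Derivative Truncation

We can now locate the error in the next-to-leading order of [1]. Keep only $v+z(\partial\varphi)^2$ in Polchinski's equation with the covariance (1.1). The projection and rescalings of [1] give

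$$\begin{aligned}\partial_\tau v&=F_0[v]+2Az,\\ \partial_\tau z&=z''-2v'z'-4v''z-\delta xz'+(2-2/\xi)z+Bv''^2.\end{aligned}\tag{5.1}$$

These are the equations of [1], written in the time $\tau$ with $\eta=2-2\xi$. Their inhomogeneous term $-\eta/2$ is absent, because the nonlocal kinetic term is not renormalized. Rescaling $z$ shows that only the product

$$AB=\frac{I_1K_1}{I_0K_0}=h\,\frac{m(\xi+1)\,m(\xi-h-1)}{m(\xi)\,m(\xi-h)}=O(\xi)$$

matters.

A small change of variables $v\to v+Q[v]$ adds $\mathcal RQ\equiv(dF_0)_v(Q)-dQ_v(F_0)$ to the flow. Direct differentiation gives

$$\mathcal R(v_2^2)=2v_3^2+4v_2^3+(D-4)v_2^2,\qquad\mathcal R(v_2-\delta xv_1+2\delta v)=2v_2^2.\tag{5.2}$$

The large coefficient $2/\xi$ in (5.1) lets us solve for $z$ by iteration:

$$\begin{aligned}2Az&=\xi AB\Big[1+\frac\xi2\big(\mathcal R-4v_2+2-D\big)\Big]v_2^2+O(\xi^4)\\&=\xi(1-\xi)AB\,v_2^2+\xi^2AB\,v_3^2+O(\xi^4).\end{aligned}$$

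By the second identity in (5.2), the $v_2^2$ term is removed by a change of variables of order $\xi^2$. The other effects of that change are $O(\xi^4)$. The truncation therefore generates the correct operator, with a scheme dependent coefficient:

$$\lambda_n^{\rm trunc}-\lambda_n=\xi^2\Big(AB-\frac{d\,\zeta_3}6\Big)\ell_n[v_3^2]+O(\xi^4).\tag{5.3}$$

The leading error is linear in $AB$. Whenever $\ell_n[v_3^2]\ne0$ it has no stationary point, which parallels the nearly linear dependence on $B$ reported in [1]. It vanishes precisely when, to leading order in $\xi$,

$$AB=d\,\zeta(3)/6.\tag{5.4}$$

Using (5.4) for the short-range model is an uncontrolled extrapolation, but it needs no known exponent as input. With $d=3$ and the value $A=0.8$ chosen in [1], it gives $B=0.75$. For this scheme the results tabulated in [1] are $(\eta,\nu,\omega)=(0.056,0.616,0.85)$. Each is closer to the accepted values $(0.036,0.630,0.83)$ [6] than the leading order $(0,0.649,0.66)$.

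## 6. The Magnetic Exponent

The bridge is the only block with a vertex of valence one. In any scheme, and truncated at any order, the flow therefore has the form

$$\partial_\tau v=Dv-\delta xv'-\beta_{\rm bridge}\,v'^2+\mathcal N(v_2,v_3,\dots).$$

Let $\bar v$ be a fixed point. Differentiating its equation shows that $\bar v'$ is an eigenvector with eigenvalue $\delta$. The linearized flow sends $x$ to $(\delta+2)x-2\beta_{\rm bridge}\bar v'$. Hence $x-\beta_{\rm bridge}\bar v'$ is an eigenvector with eigenvalue $\delta+2$. Multiplying by $\xi$, we obtain

$$\lambda_H=1+\frac d2-\frac\eta2,\qquad\lambda_I=-1+\frac d2+\frac\eta2.\tag{6.1}$$

These relations are known for the untruncated equation [19], and were proved in [1] for the first two orders in derivatives. Here they hold exactly at every order.

## 7. Conclusions

The scheme independence of the LPA extends to all orders if the corrections are organized in powers of $\xi$. Each order is a single partial differential equation for the full potential, and no scheme parameter survives in the exponents. Equation (4.4) gives the first three nonvanishing corrections. Each of them sums contributions from all loop orders, so they complement the $\epsilon$-expansion of the long-range model, now known to eight loops [20].

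Two consequences follow. The quantities $d\nu$ and $\omega/d$ depend only on $d/\xi$ up to terms of order $d^3$, which gives a limit in which the approximate effective dimension rule [21] is controlled. Also, the two-derivative truncation has a calculable leading error, which is removed by (5.4).

We have not proved that the series converge, and the pole of (4.6) at $\xi=-1/2$ indicates that resummation will be needed to reach the short-range point. Nor have we computed $\eta_*$, which in this approach locates that point. We therefore give no new numerical exponents for the three-dimensional Ising model. The natural next steps are to evaluate the integrals in (4.5), and to extend section 2 to the leading spin-two operator, whose dimension should equal $d$ at the crossover [9].
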